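# Tight Parameterized Bounds for Grundy Domination and an FPT Algorithm for Skew Zero Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a dominating sequence of a graph, each vertex dominates something that its predecessors do not. Scheffler proved that the four standard variants of finding a longest such sequence are W[1]-complete for the solution size $k$. We strengthen this theorem in two ways. First, all four problems are equivalent to Clique under FPT reductions that change the parameter only linearly. Hence they can be solved in $f(k)n^{o(k)}$ time if and only if Clique can, whereas the earlier reduction only reaches exponents in $o(k^{1/3})$. Second, they are W[1]-hard to approximate within any computable ratio $k^{o(1)}$. Both results hold on co-bipartite graphs, and they extend to the connected variants and to Upper Irredundance.

Among the parametric duals of the four problems, only the dual of Grundy Total Domination, known as skew zero forcing, had remained unclassified. We solve it in $2^{O(k\log k)}n^{O(1)}$ time and show that it has no polynomial kernel unless NP ⊆ coNP/poly. The algorithm also lowers the parameter dependence for Zero Forcing Set and for the dual of Grundy Domination from $2^{O(k^2)}$ to $2^{O(k\log k)}$.

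## 1 Introduction

**Grundy Domination Problems.** Suppose we build a dominating set one vertex at a time and only insist that each new vertex dominates something new. Grundy Domination asks how long this process can last [B+14]. Using open neighborhoods in one or both parts of the condition gives Grundy Total Domination [BHR16] as well as Z-Grundy Domination and L-Grundy Domination [B+17]. A close relative is Upper Irredundance, where the condition has to hold for every order of the chosen vertices. Recent results on special graph classes can be found in [RH26].

**Zero Forcing Problems.** In a forcing problem, we choose a small set of blue vertices from which a local rule colors the whole graph blue. Such problems arise from minimum rank questions for symmetric [AIM08] and skew-symmetric matrices [IMA10]. The vertices missing from a dominating sequence of any of the four types form a forcing set for a corresponding rule, and conversely [B+17, Lin19]. In particular, skew zero forcing is the parametric dual of Grundy Total Domination.

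**Parameterized Results.** Scheffler [Sch25] showed that the four Grundy domination problems and their connected variants are W[1]-complete. His reduction from Multicolored Clique cubes the parameter. Under the Exponential Time Hypothesis (ETH), it therefore excludes only $n^{o(k^{1/3})}$ time, while enumeration takes $n^{O(k)}$ time. He points out this gap and a similar one for Upper Irredundance, where the known reductions reach $n^{o(\sqrt k)}$ (see [DFR00]).

Zero Forcing Set is in FPT [Aaz08, Bhy25]. Scheffler solved it, and the dual of Grundy Domination, in $2^{O(k^2)}n$ time. He also proved the dual of L-Grundy Domination W[1]-hard. For the dual of Grundy Total Domination he gave an XP algorithm, and he singled out its complexity as the main open question. Göttlicher et al. [GHN26] classified further forcing problems, which vary the initialization, the threshold and the number of rounds.

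All these problems are related to large triangular submatrices (see, e.g., [TD14]), or equivalently to uniquely restricted matchings in bipartite graphs [GHL01]. Up to complementation, this quantity is the semi-ladder index, whose complexity is studied in [Man26]. Chaudhary and Zehavi [CZ23] ruled out constant-factor FPT approximations for induced and uniquely restricted matchings in general graphs, assuming FPT ≠ W[1]. Under the much stronger Gap-ETH, bipartite induced matchings have no nontrivial FPT approximation [C+20].

**Our Contribution.** Table 1 summarizes our results. In Section 3, we reduce Clique to the Grundy domination problems with a linear change of the parameter, and we give a gap-preserving version of this reduction. Since ETH excludes $f(k)n^{o(k)}$ time for Clique [CHKX06], this closes both gaps mentioned above. Two manuscripts from October 2026 claim to refute ETH (see the discussion in [Kum26]). Our results do not depend on this matter: we prove an unconditional equivalence with Clique, and our inapproximability result only needs FPT ≠ W[1].

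In Section 4, we show that the dual of Grundy Total Domination is in FPT. The algorithm works for every hypergraph with equally many vertices and edges, so it also covers two of the other duals. For these two, it improves the dependence on the parameter, at the price of a polynomial instead of a linear factor in $n$.

*Table 1. Here $k$ is the length of the sequence and $d=n-k$. Polynomial factors are omitted. In [Sch25], all four problems are shown to be W[1]-complete for $k$.*

| problem | parameter $k$ (Thms. 3.10, 3.11) | parameter $d$, [Sch25] | parameter $d$ (Thms. 4.8, 4.9) |
|---|---|---|---|
| Grundy | linearly equivalent to Clique; $k^{o(1)}$-gap W[1]-hard | $2^{O(d^2)}$ | $2^{O(d\log d)}$ |
| Grundy Total | same | XP | $2^{O(d\log d)}$; no polynomial kernel |
| Z-Grundy | same | $2^{O(d^2)}$ | $2^{O(d\log d)}$ |
| L-Grundy | same | W[1]-hard | – |

## 2 Preliminaries

**General Notions.** Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of $v$, and $\omega(G)$ for the clique number of $G$. An *$m$-partite graph* comes with a partition of its vertices into independent *classes* $V^1,\dots,V^m$. The edges of a hypergraph form an indexed family, so they may be empty or repeated.

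**Parameterized Complexity.** *FPT time* means $f(k)\cdot|x|^{O(1)}$ for a computable function $f$. An FPT reduction is *linear* if the new parameter is $O(k)$. Composing such a reduction with an $f(k)n^{o(k)}$ time algorithm gives another algorithm of this form [CHKX06].

Let $\rho:\mathbb N\to\mathbb N$ be positive. The *$\rho$-gap version* of a maximization problem, parameterized by $k$, asks us to distinguish instances with optimum at least $k$ from those with optimum less than $k/\rho(k)$. We use the following two results.

**Theorem 2.1** (Karthik and Khot [KK22]; Chen et al. [CFLL23]). *For every computable $\rho(k)=k^{o(1)}$, the $\rho$-gap version of Clique is W[1]-hard.*

**Theorem 2.2** (Koana and Kumabe [KK26]; see also [DF26]). *Unless NP ⊆ coNP/poly, Directed Feedback Vertex Set has no polynomial compression when parameterized by the solution size.*

## 3 Grundy Domination Problems

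### 3.1 Definitions

Let each of $N_1$ and $N_2$ denote the open or the closed neighborhood. We consider sequences $(v_1,\dots,v_k)$ of distinct vertices in which every set $N_1(v_i)\setminus\bigcup_{j<i}N_2(v_j)$ is non-empty. The vertex $v_i$ *footprints* the elements of this set. Such a sequence is

- a *dominating sequence* if both neighborhoods are closed,
- a *total dominating sequence* if both are open,
- a *Z-sequence* if only $N_2$ is closed, and
- an *L-sequence* if only $N_1$ is closed.

Each type gives a problem that asks for a sequence of length at least $k$. In the *connected* variant, the sequence must induce a connected subgraph. Upper Irredundance asks for a set $S$ of at least $k$ vertices such that $N[v]\not\subseteq\bigcup_{u\in S\setminus\{v\}}N[u]$ for all $v\in S$. We call these nine problems the *sequence problems*.

### 3.2 An Auxiliary Problem: Triangular Sequences

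Let $H$ be a bipartite graph with sides $A$ and $B$. A *triangular sequence* is a sequence of edges $a_1b_1,\dots,a_\ell b_\ell$ with $a_i\in A$ and $b_i\in B$ such that $a_ib_j\notin E(H)$ whenever $i<j$. The $a_i$ are pairwise distinct, and so are the $b_i$.

Let $\tau(H)$ be the maximum length of a triangular sequence. This is the optimum of One-Sided Grundy Total Domination [Sch25]. Reversing the sequence shows that $\tau(H)$ does not depend on which side is called $A$. The size $\mu(H)$ of a largest induced matching satisfies $\mu(H)\le\tau(H)$.

This subsection proves the following theorem.

**Theorem 3.1.** *Given a graph $G$ and an integer $k\ge1$, we can compute bipartite graphs $H_1$ and $H_2$ in FPT time such that:*

1. *If $\omega(G)\ge k$, then $\mu(H_1)\ge 4096k$. Otherwise, $\tau(H_1)\le 4096k-254$.*
2. *For $w=\min\{\omega(G),k\}$, we have $kw\le\mu(H_2)\le\tau(H_2)<kw+129k$.*

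We start from a construction of Chalermsook et al. [CLN13]: each vertex of $G$ is represented by an edge, and non-edges of $G$ are represented by cross edges. As in [Sch25], we take many copies of each vertex. The difficulty is that a triangular sequence may use the cross edges themselves. We limit this by hash functions, which play the role of the threshold graphs in Lin's reduction for Biclique [Lin18]. For Part 1, we also encode $G$ so that the remaining cross edges give no advantage.

**The Hash Functions.** We first construct small tables with few repetitions.

**Lemma 3.2.** *Let $R$ and $C$ be finite sets, and let $s\ge 1$ and $Q\ge(2^{16}s)^2$ be integers. Let $\mathcal F$ be a family of non-empty rectangles $P\times T\subseteq R\times C$ with $|P|,|T|\le s$ and $\sum_{P\times T\in\mathcal F}Q^{-|P||T|/32}<1$. In time polynomial in $|R|$, $|C|$, $|\mathcal F|$ and $Q^{s^2}$, we can compute $g:R\times C\to[Q]$ such that*
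$$\sum_{t\in T}\bigl(|P|-|g(P,t)|\bigr)\le \frac{|P||T|}{16}\qquad\text{for all }P\times T\in\mathcal F .$$

*Proof.* Choose the values of $g$ uniformly and independently. Reveal the $N=|P||T|$ cells of a rectangle one by one. The left-hand side counts the cells whose value has already been revealed in the same column. Each cell has this property with conditional probability at most $s/Q$. So the inequality fails with probability at most $2^N(s/Q)^{N/16}\le Q^{-N/32}$, and the expected number of failures is less than one.

Each failure event depends on at most $s^2$ cells, so its conditional probabilities can be computed by enumeration. The method of conditional expectations now yields $g$. ∎

The next lemma extends such a table to a large domain. It uses a concatenated and interleaved code in the style of Alon, Edmonds and Luby [AEL95].

**Lemma 3.3.** *Let $V$ be a set of size $n$, let $m\ge1$, and put $s=64m$. In $2^{O(m^2\log (2m))}n^{O(1)}$ time, we can compute functions $h_v:V\to[q]$ for all $v\in V$, where $q^m$ obeys the same bound, with the following property. For all $S,T\subseteq V$ of size $s$, there is a $v\in T$ with $|h_v(S)|\ge30m$.*

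*Proof.* Let $Q$ be the least power of two with $Q\ge(2^{16}s)^2$ and $Q^{32m^2}\ge n$. Every quantity of the form $Q^{O(m^2)}$ is within the claimed bound.

Let $F$ be a field with $Q^m$ elements. Assign distinct polynomials over $F$ of degree less than $s/2$ to the elements of $V$, and evaluate them at $s$ fixed points. This gives words $\bar u\in F^s$ for $u\in V$, any two of which differ in more than $s/2$ positions.

Apply Lemma 3.2 to all rectangles $P\times[s]$ with $P\subseteq F$ and $1\le|P|\le s$. This is possible because $\sum_{p\ge1}Q^{mp}Q^{-2mp}<1$. We obtain $g_1:F\times[s]\to[Q]$. For $j\in[s]$, define
$$e_j(u)=\bigl(g_1(\bar u_1,j),\dots,g_1(\bar u_s,j)\bigr)\in\Gamma:=[Q]^s .$$

*Claim. Every $S\subseteq V$ of size $s$ satisfies $\sum_{j\in[s]}(s-|e_j(S)|)\le s^2/4$.*

*Proof of claim.* Fix $i\in[s]$. Give $x\in F$ the weight $|\{u\in S:\bar u_i=x\}|$ and order $F$ by non-increasing weight. Call $u\in S$ *hidden at $(i,j)$* if some $x$ before $\bar u_i$ satisfies $g_1(x,j)=g_1(\bar u_i,j)$.

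For $\lambda\ge1$, the elements of weight at least $\lambda$ form an initial segment $P_\lambda$ of the order, and $\sum_\lambda|P_\lambda|=s$. Exactly $\sum_\lambda(|P_\lambda|-|g_1(P_\lambda,j)|)$ elements of $S$ are hidden at $(i,j)$. Summed over $j$, this is at most $s^2/16$. Hence there are at most $s^3/16$ triples $(u,i,j)$ with $u$ hidden at $(i,j)$.

Now fix $j$. The set $S$ contains at least $(s-|e_j(S)|)/2$ disjoint pairs on which $e_j$ is constant. At every position $i$ where the two words of a pair differ, one member of the pair is hidden at $(i,j)$. So the number of triples is at least $\frac s4\sum_j(s-|e_j(S)|)$, which proves the claim. ◁

Next, apply Lemma 3.2 with range $[Q^{128}]$ to all rectangles in $\Gamma\times\Gamma$ whose sides have size exactly $s/2$. There are fewer than $|\Gamma|^s=Q^{s^2}$ of them, and each contributes $Q^{-s^2}$ to the sum. We obtain $g_2:\Gamma\times\Gamma\to[Q^{128}]$. Put
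$$h_v(u)=\bigl(g_2(e_j(u),e_j(v))\bigr)_{j\in[s]} .$$
Then $q=Q^{128s}$ and $q^m=Q^{O(m^2)}$.

Let $S$ and $T$ have size $s$. By the claim, some $j$ satisfies $(s-|e_j(S)|)+(s-|e_j(T)|)\le s/2$. Choose $P\subseteq e_j(S)$ and $P'\subseteq e_j(T)$ of size $s/2$. By averaging, some $t\in P'$ has $|g_2(P,t)|\ge\frac{15}{16}\cdot\frac s2=30m$. Any $v\in T$ with $e_j(v)=t$ is as required. ∎

**The Construction.** Let $G$ be an $m$-partite graph with vertex set $V$, let $\alpha\ge1$, and take the functions $h_v$ from Lemma 3.3. For $y\in[q]^m$, we say that $u\in V^c$ *fits* $(v,y)$ if $uv\in E(G)$ and $h_v(u)=y_c$.

The bipartite graph $H(G,\alpha)$ has the sides $A=V\times[\alpha]$ and $B=V\times[q]^m\times[\alpha]$. The vertices $(u,p)$ and $(v,y,r)$ are adjacent in exactly the following cases:

- **(E1)** $u=v$ and $p=r$.
- **(E2)** $u\ne v$ and $u$ does not fit $(v,y)$.

This graph can be built in FPT time with respect to $m+\alpha$.

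**Lemma 3.4.** *We have $\mu(H(G,\alpha))\ge\alpha\cdot\omega(G)$.*

*Proof.* A clique $W$ of $G$ meets each class at most once. So for each $v\in W$, there is a vector $y(v)$ such that all $u\in W\setminus\{v\}$ fit $(v,y(v))$. The edges between $(v,p)$ and $(v,y(v),p)$ for $v\in W$ and $p\in[\alpha]$ form an induced matching. ∎

For the converse, fix a triangular sequence of length $\ell$ in $H(G,\alpha)$, and write $a_i=(u_i,p_i)$ and $b_i=(v_i,y^i,r_i)$. The definition of the edges gives:

$$\text{if } i<j,\text{ then either } u_i=v_j\text{ and }p_i\ne r_j,\text{ or } u_i\text{ fits }(v_j,y^j).\tag{1}$$

The first alternative holds exactly when $u_i$ and $v_j$ lie in the same class. We call an index $i$

- *diagonal* if $u_i=v_i$, which implies $p_i=r_i$,
- *fresh* if no $u_{i'}$ with $i'<i$ lies in the class of $u_i$, and
- *irregular* if it is neither diagonal nor fresh.

There are at most $m$ fresh indices.

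**Lemma 3.5.** *If $i$ is irregular, then $u_{i'}\ne u_i$ for all $i'<i$, and $v_j\ne v_i$ for all $j>i$.*

*Proof.* By (E2), $u_i\ne v_i$ and $u_i$ does not fit $(v_i,y^i)$. Thus $u_{i'}=u_i$ with $i'<i$ would contradict (1).

Suppose that $v_j=v_i=v$ for some $j>i$. By (1), $u_i$ fits $(v,y^j)$. Hence $u_iv\in E(G)$, and the class $V^c$ of $u_i$ does not contain $v$. Since $i$ is not fresh, there is an $i'<i$ with $u_{i'}\in V^c$. By (1), $u_{i'}$ fits both $(v,y^i)$ and $(v,y^j)$. Therefore
$$h_v(u_i)=y^j_c=h_v(u_{i'})=y^i_c .$$
So $u_i$ fits $(v,y^i)$, a contradiction. ∎

**Lemma 3.6.** *The set $W=\{u_i: i\text{ is diagonal}\}$ is a clique of $G$, and $\ell<\alpha|W|+129m$.*

*Proof.* The first statement follows from (1). As the $a_i$ are distinct, there are at most $\alpha|W|$ diagonal indices. It remains to show that fewer than $2s=128m$ indices are irregular.

Suppose otherwise. Let $S$ consist of the vertices $u_i$ of the first $s$ irregular indices, and let $T$ consist of the vertices $v_j$ of the next $s$. By Lemma 3.5, $|S|=|T|=s$. For each of the latter indices $j$, all vertices of $S\setminus\{v_j\}$ fit $(v_j,y^j)$. Hence $|h_v(S)|\le m+1<30m$ for all $v\in T$, contradicting Lemma 3.3. ∎

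**Removing the Additive Error.** The term $129m$ is too large to tell $\omega(G)=m$ from $\omega(G)=m-1$ when $\alpha$ is constant. We call an $m$-partite graph *rigid* if any two distinct vertices of the same class have common neighbors in at most $m/8$ classes. Symmetric bivariate polynomials, known from key distribution [Blo84], make any instance rigid.

**Lemma 3.7.** *Given $(G,k)$ and $m=16k$, we can compute in FPT time a rigid $m$-partite graph $G'$ such that $\omega(G')=m$ if and only if $\omega(G)\ge k$.*

*Proof.* Let $F$ be a smallest field of characteristic two with at least $\max\{m,|V(G)|^{1/k}\}$ elements. Identify $V(G)$ with a subset of $F^k$ and fix distinct $z_1,\dots,z_m\in F$. For a polynomial $\pi$, put $\langle\pi\rangle=(\pi(z_{k+1}),\dots,\pi(z_{2k}))$.

The class $V^c$ consists of the pairs $(c,\pi)$ where $\pi$ has degree less than $2k$. For $c\le k$, we keep only the pairs with $\langle\pi\rangle\in V(G)$. For $c\ne c'$, we join $(c,\pi)$ and $(c',\pi')$ if

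- $\pi(z_{c'})=\pi'(z_c)$, and
- in case $c,c'\le k$, the vertices $\langle\pi\rangle$ and $\langle\pi'\rangle$ are adjacent in $G$.

Each class has at most $|F|^{2k}\le(2m)^{2k}|V(G)|^2$ vertices. If two distinct vertices of one class have a common neighbor in $V^{c'}$, then their polynomials agree at $z_{c'}$. This happens for fewer than $2k=m/8$ values of $c'$, so $G'$ is rigid.

The first $k$ classes of an $m$-clique of $G'$ yield a $k$-clique of $G$. Conversely, let $\{w_1,\dots,w_k\}$ be a clique of $G$. Choose a symmetric $2k\times2k$ matrix $M$ with $M_{c,k+j}=(w_c)_j$ for $c,j\in[k]$. Interpolation gives a symmetric polynomial $P(x,y)$, of degree less than $2k$ in each variable, with $P(z_c,z_{c'})=M_{c,c'}$ for $c,c'\in[2k]$. The vertices $(c,P(z_c,\cdot))$ for $c\in[m]$ form a clique of $G'$. ∎

**Lemma 3.8.** *Let $G$ be a rigid $m$-partite graph with $m\ge16$ and $\omega(G)<m$. Then $\tau(H(G,256))\le256m-254$.*

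*Proof.* We keep the notation for the triangular sequence and distinguish two cases.

*Case 1: There are an irregular index $i$ and an index $j>i$ such that $v_i$ and $v_j$ lie in the same class.* Choose $i'<i$ with $u_{i'}$ in the class of $u_i$. By Lemma 3.5, $u_{i'}\ne u_i$ and $v_i\ne v_j$. Let $t$ be a diagonal index, and apply (1):

- If $t<i$, then $u_t$ lies in the class of $v_i$ or is a common neighbor of $v_i$ and $v_j$.
- If $t>i$, then $u_t=v_t$ lies in the class of $u_i$ or is a common neighbor of $u_{i'}$ and $u_i$.

The clique $W$ of Lemma 3.6 meets each class at most once. So rigidity gives $|W|\le2(m/8+1)\le3m/8$. Therefore $\ell<96m+129m\le256m-254$.

*Case 2: Every irregular index $i$ is the last index whose vertex $v_i$ lies in its class.* We charge each fresh index $i$ to the class of $u_i$, and each other index $i$ to the class of $v_i$.

Fix a class $V^c$. Let $f$ be the fresh index charged to it, with $f=\infty$ if there is none. Let $I$ be the set of non-fresh indices charged to it. Every index of $I$ except the last one is diagonal, by the assumption of this case. Moreover, every diagonal index of $I$ is larger than $f$.

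If $I$ contains an index smaller than $f$, then the first index of $I$ is irregular. Thus $|I|=1$, and $V^c$ is charged at most twice.

Otherwise, (1) gives $v_i=u_f$ and $r_i\ne p_f$ for all $i\in I$. If $i<j$ both lie in $I$, then $i$ is diagonal, and (1) gives $r_i=p_i\ne r_j$. Hence $|I|\le255$.

So every class is charged at most $256$ times. A class that is charged more than twice has a fresh index $f$ and an index $j>f$ with $v_j=u_f$. Consider two such classes, with fresh indices $f<f'$, and let $j'>f'$ satisfy $v_{j'}=u_{f'}$. Applying (1) to $f$ and $j'$ shows that $u_fu_{f'}\in E(G)$. As $G$ has no $m$-clique, some class is charged at most twice. Thus $\ell\le256(m-1)+2$. ∎

*Proof of Theorem 3.1.* Let $H_1=H(G',256)$, where $G'$ is given by Lemma 3.7. Part 1 follows from Lemmas 3.4 and 3.8.

Let $G''$ be the $k$-partite graph on $V(G)\times[k]$ in which $(u,c)$ and $(v,c')$ are adjacent if $uv\in E(G)$ and $c\ne c'$. Then $\omega(G'')=w$. Part 2 follows for $H_2=H(G'',k)$ from Lemmas 3.4 and 3.6. ∎

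### 3.3 Tight Bounds and Inapproximability

Following [Sch25], we pass to the co-bipartite graph $H^+$ that arises from $H$ by turning both sides into cliques.

**Lemma 3.9.** *The optimum of each sequence problem on $H^+$ lies between $\mu(H)$ and $\tau(H)+4$.*

*Proof.* Let $a_1b_1,\dots,a_\ell b_\ell$ be an induced matching of $H$. In $H^+$, the vertex $b_i$ lies in $N(a_i)$ but not in $N[a_j]$ for $j\ne i$. Hence the clique $\{a_1,\dots,a_\ell\}$ is a solution of all nine problems.

Conversely, every solution of any of these problems gives an L-sequence of the same length. Once an L-sequence contains two vertices of one side, no vertex of that side can be footprinted anymore. If both sides contributed three vertices, the later of the two third vertices would footprint nothing. So one side, say $B$, contributes at most two vertices.

Every vertex of $A$ in the sequence, apart from the first two, footprints a vertex of $B$. These pairs form a triangular sequence of $H$. Thus the L-sequence has length at most $\tau(H)+4$. ∎

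**Theorem 3.10.** *Each sequence problem is equivalent to Clique under linear FPT reductions, even when restricted to co-bipartite graphs. In particular, it can be solved in $f(k)n^{o(k)}$ time for some computable $f$ if and only if Clique can.*

*Proof.* By Theorem 3.1 and Lemma 3.9, mapping $(G,k)$ to $(H_1^+,4096k)$ is a linear FPT reduction from Clique.

For the other direction, let $(G,k)$ be an instance of a Grundy domination problem. Take as vertices all triples $(i,v,x)$ with $i\in[k]$, $v\in V(G)$ and $x\in N_1(v)$. For $i<j$, join $(i,v,x)$ and $(j,v',x')$ if $v\ne v'$ and $x'\notin N_2(v)$. This graph has a $k$-clique exactly if $G$ has a sequence of length $k$. For Upper Irredundance, use closed neighborhoods and also require $x\notin N[v']$.

For a connected variant, take the disjoint union of one such graph for each tree on $[k]$. In the graph of a tree, also require $vv'\in E(G)$ whenever $ij$ is a tree edge. This is correct because every connected sequence of length at least $k$ has a connected subsequence of length exactly $k$, which is a sequence of the same type. ∎

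**Theorem 3.11.** *For every computable $\rho(k)=k^{o(1)}$, the $\rho$-gap version of each sequence problem is W[1]-hard on co-bipartite graphs.*

*Proof.* Let $\rho'(k)=2\rho(k^2)$. We reduce from the $\rho'$-gap version of Clique, which is W[1]-hard by Theorem 2.1. We may assume $133k\le k^2/\rho'(k)$, since this fails only for finitely many $k$, and these can be handled by enumeration.

Map $(G,k)$ to $(H_2^+,k^2)$. If $\omega(G)\ge k$, the optimum is at least $k^2$. If $\omega(G)<k/\rho'(k)$, it is less than $k^2/\rho'(k)+133k\le k^2/\rho(k^2)$. ∎

The hardness proofs only use that the optimum lies between $\mu(H)$ and $\tau(H)+4$. The value $\tau(H)$ is the size of a largest uniquely restricted matching of $H$ [GHL01]. It is also the length of a longest covering sequence (see Section 4.1) of the hypergraph $(B,(N(a))_{a\in A})$. This gives the following.

**Corollary 3.12.** *The linear reduction from Clique and the gap hardness of Theorem 3.11 also hold for One-Sided Grundy Total Domination, for Grundy Covering in Hypergraphs, and for Induced Matching and Uniquely Restricted Matching on bipartite graphs.*

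## 4 Zero Forcing Problems

### 4.1 Definitions

We use the color change rules of [Sch25]:

- **Z-rule.** A blue vertex with a unique white neighbor colors that neighbor blue.
- **T-rule.** A white vertex with a unique white neighbor colors that neighbor blue.
- **D-rule.** A white vertex without white neighbors becomes blue.

For a set $\mathcal R$ of rules, Force($\mathcal R$) asks for at most $k$ initially blue vertices from which these rules color the entire graph. The problems Force($Z$), Force($Z,D$) and Force($Z,T$) are the duals of Z-Grundy Domination, Grundy Domination and Grundy Total Domination, respectively [B+17, Lin19].

We treat all three by a single rule for a hypergraph $\mathcal H=(X,\mathcal E)$: *an edge with exactly one white vertex colors this vertex blue.* The final blue set does not depend on the order of the steps, and it grows with the initial set. An initial set is *forcing* if all of $X$ becomes blue. Let $z(\mathcal H)$ be the minimum size of a forcing set.

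**Theorem 4.1.** *Given a hypergraph $\mathcal H$ with $n$ vertices and $n$ edges, we can find a forcing set of size at most $k$, or decide that none exists, in $2^{O(k\log k)}n^{O(1)}$ time.*

A *covering sequence* is a sequence $\sigma=(C_1,\dots,C_\ell)$ of edges together with *pivots* $x_i\in C_i\setminus\bigcup_{j<i}C_j$. For $K\subseteq X$, let $S(K)$ arise from $K$ by removing the pivots of all edges of $\sigma$ that are contained in $K$. Put
$$\delta(K)=|S(K)|=|K|-|\{i:C_i\subseteq K\}| .$$
The following is the duality of [Lin19], applied to subsets.

**Lemma 4.2.** *Starting from $S(K)$, the edges of $\sigma$ contained in $K$ color all of $K$. Conversely, the edges applied by a forcing set $S$, taken in chronological order, form a covering sequence of length $|X|-|S|$.*

*Proof.* Apply the edges of $\sigma$ contained in $K$ in their order. No edge contains the pivot of a later edge, so when an edge is reached, its pivot is its only white vertex. For the converse, a vertex that is still white lies in none of the edges applied so far. ∎

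In particular, a longest covering sequence has length $|X|-z(\mathcal H)$.

### 4.2 Improving a Given Covering Sequence

We first solve the problem when we are given a covering sequence that omits few edges. The function $\delta$ is submodular, because the indicator function of $C_i\subseteq K$ is supermodular in $K$. This allows a pushing argument like the one behind important separators [Mar06, CLL+08].

**Lemma 4.3.** *Suppose that no edge of $\mathcal H$ has size one, that $\sigma$ omits at most $t$ edges, and that $\delta(X)>k\ge1$. In polynomial time, we can compute at most $2tk$ candidate vertices such that, if $z(\mathcal H)\le k$, then some forcing set of size at most $k$ contains a candidate.*

*Proof.* Every non-empty $K$ has $S(K)\ne\emptyset$. Otherwise, Lemma 4.2 would color a vertex starting from the empty set, which needs an edge of size one.

From each non-empty omitted edge, choose two vertices as *seeds*. For each seed $a$, put $B_1=\{a\}$ and perform the following rounds for $j=1,\dots,k$:

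1. Among the supersets of $B_j$ that minimize $\delta$, let $A_j$ be a largest one.
2. Choose any $x_j\in S(A_j)$ and make it a candidate.
3. If $x_j$ is the pivot of an edge $C$ of $\sigma$, put $B_{j+1}=A_j\cup C$. Otherwise, stop.

We find $A_j$ by minimizing the submodular function $(|X|+1)\delta(K)-|K|$ over the supersets of $B_j$, which takes polynomial time [GLS81]. In Step 3, we have $C\not\subseteq A_j$ because $x_j\in S(A_j)$. By the choice of $A_j$, every superset $K$ of $B_{j+1}$ thus satisfies $\delta(K)>\delta(A_j)$. Since $\delta(A_1)\ge1$, it follows that every superset $K$ of $B_j$ has $\delta(K)\ge j$.

Call $K$ *good* if it is forcing and $\delta(K)\le k$. By Lemma 4.2, $S(K)$ is then a forcing set of size at most $k$.

We show that some good set contains a seed. Let $S$ be a forcing set of size at most $k$. Let $K$ be the final blue set obtained from $S$ when only the edges of $\sigma$ may be applied. Each vertex of $K\setminus S$ is colored by its own edge of $\sigma$, and this edge is contained in $K$. Hence $\delta(K)\le|S|$, and $K$ is good. Since $\delta(X)>k$, we have $K\ne X$. So some edge has exactly one vertex outside $K$. This edge is omitted by $\sigma$, and one of its two seeds lies in $K$.

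Consider the rounds of this seed, and suppose that a good set $K$ contains $B_j$. Then $j\le k$. The set $K\cap A_j$ contains $B_j$, so
$$\delta(K\cup A_j)\le\delta(K)+\delta(A_j)-\delta(K\cap A_j)\le\delta(K).$$
Thus $K'=K\cup A_j$ is good. If $x_j\in S(K')$, we are done. Otherwise, $x_j$ is the pivot of an edge of $\sigma$ contained in $K'$, and the good set $K'$ contains $B_{j+1}$. As no good set contains $B_{k+1}$, the first alternative occurs for some $j\le k$. ∎

**Lemma 4.4.** *Given $\mathcal H$, an integer $k$, and a covering sequence that omits at most $t$ edges, we can find a forcing set of size at most $k$, or decide that none exists, in time $(2(t+k)k+1)^k$ times a polynomial.*

*Proof.* Let $\mathcal H-x$ arise by deleting the vertex $x$ from $X$ and from all edges. A set $S\subseteq X\setminus\{x\}$ is forcing for $\mathcal H-x$ if and only if $S\cup\{x\}$ is forcing for $\mathcal H$. If $x$ is a pivot, we drop its edge from $\sigma$. This gives a covering sequence of $\mathcal H-x$ that omits at most one more edge.

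While some edge is a singleton $\{x\}$, we delete $x$ and discard this edge. This changes neither the answer nor our upper bound on the number of omitted edges.

Afterwards, if $\delta(X)\le k$, we return $S(X)$. If $\delta(X)>k=0$, we reject, since no edge can be applied. Otherwise, for every candidate $x$ of Lemma 4.3, we recurse on $\mathcal H-x$ with budget $k-1$ and add $x$ to the solution found.

The search tree has depth at most $k$, and at most $t+k$ edges are omitted at any node. So each node has at most $2(t+k)k$ children. ∎

### 4.3 Finding a Long Covering Sequence

Plain iterative compression does not provide the sequence needed in Lemma 4.4, since deleting a vertex together with an edge can increase $z$. We use the guarded sets of directed treewidth [JRST01] instead. Our recursion follows the usual approximation scheme for that parameter (see [CLMS22]).

In this subsection, the edges are indexed by the vertices, say $\mathcal E=(C_v)_{v\in X}$, and $v\in C_v$ for all $v$. Let $D$ be the digraph on $X$ with an arc $(v,w)$ for every $w\in C_v\setminus\{v\}$. For $U\subseteq X$, let $\mathcal H[U]=(U,(C_v\cap U)_{v\in U})$. A set $W$ disjoint from $U$ *guards* $U$ if every directed walk in $D-W$ that starts and ends in $U$ stays in $U$.

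**Lemma 4.5.** *If $z(\mathcal H)\le k$ and $W$ guards $U$, then $z(\mathcal H[U])\le k+|W|$.*

*Proof.* Let $K\supseteq U$ be the set of vertices reachable from $U$ in $D-W$. Then $C_v\subseteq K\cup W$ for all $v\in K$.

Take a covering sequence of $\mathcal H$ that omits at most $k$ edges, and keep only its edges $C_v$ with $v\in K$. At least $|K|-k$ edges remain. By Lemma 4.2, they color $K\cup W$ starting from a set $S$ of size at most $k+|W|$.

Since $W$ guards $U$, no edge $C_v$ with $v\in K\setminus U$ meets $U$. So all vertices of $U\setminus S$ are colored by edges $C_v$ with $v\in U$. Hence $S\cap U$ is forcing for $\mathcal H[U]$. ∎

**Lemma 4.6.** *Let $z(\mathcal H)\le k$, and let $W\subseteq X$ have size $2k+2$. In $2^{O(k)}n^{O(1)}$ time, we can find a partition $(L,M,R)$ of $X$ such that $|M|\le k$, no arc leads from $L$ to $R$, and each of $L$ and $R$ contains at most $k+1$ vertices of $W$.*

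*Proof.* Order $X$ by listing a minimum forcing set first and then the other vertices as they become blue. Let $K$ be an initial segment with exactly $k+1$ vertices of $W$.

At least $|K|-k$ vertices of $K$ are colored by edges. These edges are distinct and contained in $K$. As $C_v\subseteq K$ implies $v\in K$, at most $k$ vertices $v\in K$ have $C_v\not\subseteq K$. These vertices meet every directed path from $W\cap K$ to $W\setminus K$.

We therefore try all partitions of $W$ into halves $W_1$ and $W_2$. For each, we compute by network flow a smallest vertex set $M$ that meets all directed paths from $W_1$ to $W_2$, where $M$ may intersect $W$. For some partition, we get $|M|\le k$. Let $L$ be the set reachable from $W_1\setminus M$ in $D-M$, and let $R=X\setminus(L\cup M)$. Then $W\cap L\subseteq W_1$ and $W\cap R\subseteq W_2$. ∎

**Lemma 4.7.** *In $2^{O(k\log k)}n^{O(1)}$ time, we can find a forcing set of size at most $3k+1$ or conclude that $z(\mathcal H)>k$.*

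*Proof.* We describe a recursive procedure. It receives a set $U$ and a guard $W$ of size at most $2k+1$, and it returns a forcing set of $\mathcal H[U]$ of size at most $3k+1$. The first call is $(X,\emptyset)$. If $z(\mathcal H)\le k$, every step below succeeds, so any failure proves $z(\mathcal H)>k$.

If $|U|\le3k+1$, return $U$. Otherwise, move $2k+2-|W|$ vertices from $U$ to $W$, and call the resulting sets $U'$ and $W'$. Then $W'$ guards $U'$. Apply Lemma 4.6 to $W'$ and make the two calls
$$\bigl(U'\cap L,\ (W'\cap L)\cup M\bigr)\qquad\text{and}\qquad\bigl(U'\cap R,\ (W'\cap R)\cup M\bigr).$$

Both new guards have size at most $2k+1$. To see that they are guards, note that a walk in $D-M$ never leaves $L$. So a walk with both ends in $U'\cap L$ that avoids the first set lies in $L$. It then avoids all of $W'$ and stays in $U'$. The same argument applies to $R$.

Let $S$ be the union of the two returned sets with $U\setminus U'$ and $U'\cap M$. The edges $C_v$ with $v\in L$ avoid $R$. Therefore, starting from $S$, we can first color $U'\cap L$ and then $U'\cap R$. So $S$ is forcing for $\mathcal H[U]$, and
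$$|S|\le2(3k+1)+(2k+2)+k=9k+4 .$$

The hypergraph $\mathcal H[U]$ has equally many vertices and edges. So $S$ yields a covering sequence that omits at most $9k+4$ edges. By Lemma 4.5, $z(\mathcal H[U])\le3k+1$, and Lemma 4.4 finds a forcing set of at most this size.

Every call that recurses removes at least one vertex and passes disjoint sets to its children. Thus there are $O(n)$ calls, each taking $2^{O(k\log k)}n^{O(1)}$ time. ∎

*Proof of Theorem 4.1.* Compute a maximum matching between the vertices and the edges containing them, and let $n'$ be its size. If $z(\mathcal H)\le k$, there is a covering sequence of length at least $n-k$, and its pivots give a matching. So we reject if $n'<n-k$.

Otherwise, delete all unmatched vertices and edges. The resulting hypergraph $\mathcal H'$ has the form assumed in this subsection. Each deletion shortens a longest covering sequence by at most one. Hence $z(\mathcal H)\le k$ implies
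$$z(\mathcal H')\le n'-\bigl(n-k-2(n-n')\bigr)\le 2k .$$

Apply Lemma 4.7 to $\mathcal H'$ with parameter $2k$. Either we may reject, or we obtain a covering sequence of $\mathcal H'$ of length at least $n'-6k-1$. The corresponding edges form a covering sequence of $\mathcal H$ that omits at most $7k+1$ edges. Lemma 4.4 completes the algorithm. ∎

### 4.4 Consequences for the Parameter Solution Size

**Theorem 4.8.** *Force($Z,T$), Force($Z,D$) and Force($Z$) can be solved in $2^{O(k\log k)}n^{O(1)}$ time. In particular, the dual of Grundy Total Domination is in FPT.*

*Proof.* For Force($Z,T$), apply Theorem 4.1 to the hypergraph with the edges $N(v)$ for $v\in V(G)$. The edge $N(v)$ can be applied exactly if the Z-rule or the T-rule can be applied at $v$.

For Force($Z,D$), use the edges $N[v]$. The unique white vertex of such an edge is either a neighbor of the blue vertex $v$, or $v$ itself.

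For Force($Z$), add a twin $v'$ for every vertex $v$, and use the edges $\{v,v'\}$ and $N[v]\cup\{v'\}$. This hypergraph has $2n$ vertices and $2n$ edges. In a forcing set, we may replace $v'$ by $v$. We may also apply the twin edges whenever possible, so that twins have equal colors when any other edge is applied. Then $N[v]\cup\{v'\}$ has exactly one white vertex if and only if the Z-rule applies at $v$. ∎

A variation of the twin construction shows that Force($Z,T$) contains Directed Feedback Vertex Set.

**Theorem 4.9.** *Unless NP ⊆ coNP/poly, Force($Z,T$) has no polynomial kernel, even on bipartite graphs.*

*Proof.* Let $D$ be a loopless digraph whose smallest feedback vertex set has size $f$. Let $\mathcal H$ have the vertices $v$ and $v'$ for each $v\in V(D)$, together with the edges
$$\{v,v'\}\qquad\text{and}\qquad\{v\}\cup\{w,w':(v,w)\text{ is an arc of }D\}.$$

As before, we may assume that twins have equal colors. The second edge can then be applied exactly if $v$ is white and all its out-neighbors are blue. So $S\subseteq V(D)$ is forcing if and only if $D-S$ is acyclic, and $z(\mathcal H)=f$.

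Let $I$ be the incidence graph of $\mathcal H$. Both of its sides have size $N=2|V(D)|$. The hypergraph of the open neighborhoods of $I$ is the disjoint union of $\mathcal H$ and its transpose. The covering sequences of either part correspond to the triangular sequences of $I$. So both parts have forcing number $N-\tau(I)=f$, and a smallest solution of Force($Z,T$) on $I$ has size $2f$.

This polynomial-time reduction only doubles the parameter, so the claim follows from Theorem 2.2. ∎

## 5 Conclusion

The four Grundy domination problems need the same exponent as Clique, up to a constant factor, and they are W[1]-hard to approximate within $k^{o(1)}$. We have made no attempt to optimize the constants, and the exact exponents remain unknown. By Theorem 3.1, a polynomial gap for Clique would give a polynomial gap for all sequence problems. It is open whether FPT ≠ W[1] rules out every nontrivial FPT approximation.

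All four dual problems are now classified: three are in FPT, and the dual of L-Grundy Domination is W[1]-hard. By the proof of Theorem 4.9, a $2^{O(k)}n^{O(1)}$ time algorithm for Force($Z,T$) would give one for Directed Feedback Vertex Set. This argument does not apply to Force($Z$) and Force($Z,D$), for which we leave single-exponential algorithms and polynomial kernels open. Our pushing argument also does not preserve constraints on the forcing set, so it does not settle the connected and total variants of Force($Z,T$).
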